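\documentclass{elsart}
\usepackage{times,amsmath,amssymb}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Kc}{K_{\rm c}}
\newcommand{\Hs}{H_{\rm s}}
\newcommand{\muc}{\mu_{\rm c}}
\newcommand{\pG}{\pi_{\rm G}}
\newcommand{\kb}{\bar\kappa}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Ann}{{\rm Ann}}

\begin{document}
\begin{frontmatter}

\title{Geometrical Clusters off Criticality \\ in the \\ Two-Dimensional $q$-State Potts Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometrical spin clusters of the square-lattice Potts model with $2<q\le4$ are studied near the critical point as a function of both temperature and magnetic field. The field needed to make them percolate is determined up to constant factors. It vanishes with exponent $\frac{14}{9}$ for $q=3$ and $\frac54$ for $q=4$. The tricritical eigenvalue proposed for this exponent by Janke and Schakel ($\frac74$ and $\frac32$, respectively) is shown to be too large for every $q$ in this range. The percolation strength and the average cluster size are expressed, again up to constants, through the critical one-arm probability at the correlation length. The proofs use differential inequalities for blocks as large as the correlation length, with known estimates for Fortuin-Kasteleyn clusters as input.
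\end{abstract}
\end{frontmatter}

\section{Introduction}

Two kinds of clusters can be drawn in a configuration of the $q$-state Potts model with coupling $K$. The geometrical clusters are the connected sets of equal spins. Keeping each bond inside them with probability $1-{\rm e}^{-K}$ gives the Fortuin-Kasteleyn (FK) clusters \cite{FK}, whose connectivities yield the spin correlations. On the square lattice with $q\le4$, both kinds occur on all scales at the critical coupling $\Kc=\ln(1+\sqrt q)$.

The FK clusters are by now well understood. Duminil-Copin and Manolescu \cite{DM} extended Kesten's scaling relations \cite{Kesten} to $1<q\le4$. In 2026, the cluster boundaries were shown to converge to conformal loop ensembles \cite{OpenAI,Averous}, and the thermal and magnetic exponents were derived \cite{Chen,Pei}. With $\sqrt q=-2\cos(\pi/\kb)$ and $1\le\kb\le2$, the cluster dimension and the thermal eigenvalue are
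\begin{equation}\label{FKdims}
D_{\rm C}=1+\frac1{2\kb}+\frac{3\kb}8,\qquad y_T=\frac1\nu=3-\frac{3\kb}2 .
\end{equation}

The geometrical clusters were linked to a tricritical point by Stella and Vanderzande \cite{SV} for the Ising model, and by Vanderzande \cite{V} for general $q$. Janke and Schakel \cite{JS} obtained all the conjectured exponents from the FK ones by the map $\kb\to1/\kb$, and argued that these clusters encode the tricritical behavior of the diluted model. The images of Eq.~(\ref{FKdims}) are
\begin{equation}\label{Gdims}
D^{\rm G}_{\rm C}=1+\frac{\kb}2+\frac3{8\kb},\qquad y_T^{\rm G}=3-\frac3{2\kb}.
\end{equation}
The first, like the hull and red bond dimensions, refers to the critical point. The second refers to its neighborhood. It was taken to govern the magnetic field above which a geometrical cluster percolates:
\begin{equation}\label{claim}
\Hs(K)\sim(\Kc-K)^{y_T^{\rm G}} .
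\end{equation}

The critical part of this picture has since been put on a firm basis. For $q<4$, the dimensions have been derived from the convergence of FK boundaries \cite{MSW,KSL,LSYZ}, and the three-point connectivity has also been studied \cite{DPSV,CLWZ}. Much less is known off criticality. Fortunato \cite{Fortunato} simulated the three-state model in zero field and listed the cluster exponents $\frac7{96}$, $\frac{73}{48}$, and $\frac56$. Qian, Deng, and Bl\"ote \cite{QDB} found numerically that the percolation phase diagram changes at $q=2$. Rigorous sharpness results for Ising \cite{Higuchi} and divide-and-color percolation \cite{BCM} are for a fixed temperature, and give no control as $K\to\Kc$. We know of no earlier proof of a near-critical scaling law for geometrical clusters with $q>2$.

In this paper, such laws are proved for every real $2<q\le4$, with $(K,H)$ close to $(\Kc,0)$ and $H\ge0$. Let $\pi(n)$ be the critical probability that the FK cluster of the origin reaches distance $n$. Let $\pG(n)$ be the same for a geometrical cluster in the state favored by the field. Put
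\begin{equation}
h(n)=\frac1{n^2\pi(n)} .
\end{equation}
Let $L=L(K)$ be the FK correlation length in zero field, and $\ell$ the smaller of $L$ and the length $n$ at which $h(n)$ is of order $H$. The symbols $\asymp$, $\lesssim$, and $\gtrsim$ allow for factors depending only on $q$. There are three results.
\begin{itemize}
\item[(I)] For $K<\Kc$, the threshold field is
\begin{equation}\label{main}
\Hs(K)\asymp h(L)=(\Kc-K)^{D_{\rm C}/y_T+o(1)} .
\end{equation}
For $K\ge\Kc$ it is zero.
\item[(II)] For $H\ge(1+\epsilon)\Hs(K)$ and $(K,H)\ne(\Kc,0)$, the percolation strength is $P_\infty\asymp\pG(\ell)$, where the lower constant depends on $\epsilon>0$.
\item[(III)] There is a $c>0$ such that for $K<\Kc$ and $H\le c\Hs(K)$, the cluster radius has an exponential tail with decay length of order $L$, and the average cluster size is $\chi_{\rm G}\asymp L^2\pG(L)^2$.
\end{itemize}
Result (I) disproves Eq.~(\ref{claim}) for all $2<q\le4$ and supplies the correct law.

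The difficulty is that geometrical connections are not monotone functions of the FK bonds, while single-site estimates lose powers of $L$. We therefore measure the influence of whole blocks, and compare it with three derivatives: in the field, in the temperature, and in an auxiliary coloring probability. Comparing derivatives is an idea of Aizenman and Grimmett \cite{AG}, and we also adapt to blocks the decision tree method of Duminil-Copin, Raoufi, and Tassion \cite{DRT}.

Section~\ref{sec:model} defines the model. Section~\ref{sec:window} shows that geometrical clusters are critical below the length $\ell$. The block inequalities are derived in Sec.~\ref{sec:block} and used in Sec.~\ref{sec:field} to prove (I). Section~\ref{sec:exp} proves (II) and (III) and compares the exponents with the tricritical ones. Section~\ref{sec:sum} is a summary.

\section{$q$-State Potts Model in a Field}\label{sec:model}

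The Hamiltonian is
\begin{equation}
-\beta\mathcal H=K\sum_{\langle xy\rangle}(\delta_{\sigma_x,\sigma_y}-1)+H\sum_x\delta_{\sigma_x,1}.
\end{equation}
Call a site red ($\rho_x=1$) if $\sigma_x=1$, and blue ($\rho_x=0$) otherwise. The set $\omega$ of occupied FK bonds splits into a red part $\omega^{\rm R}$ and a blue part $\omega^{\rm B}$. After summing over the blue states, a configuration with $k_{\rm R}$ red and $k_{\rm B}$ blue FK clusters has weight
\begin{equation}\label{weight}
v^{|\omega|}\,(qr)^{k_{\rm R}}\,[q(1-r)]^{k_{\rm B}}\,{\rm e}^{H|\rho|},\qquad v={\rm e}^K-1,
\end{equation}
with $r=1/q$. This defines the model for real $q$. At $H=0$, the bonds follow the FK measure and the clusters are independently red with probability $r$. In Sec.~\ref{sec:lower}, $r$ will vary in $[1/q,1/2]$ at $H=0$. Elsewhere $r=1/q$.

Order the configurations by the binary coordinates $(\rho_x,\omega^{\rm R}_e,1-\omega^{\rm B}_e)$. The allowed configurations are closed under coordinatewise maxima and minima. If $k(\cdot)$ counts components on the whole site set $V$, then
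\[
k_{\rm R}=k(\omega^{\rm R})-|V|+|\rho|,\qquad k_{\rm B}=k(\omega^{\rm B})-|\rho| .
\]
Since $k$ is supermodular and $qr,\,q(1-r)\ge1$, the weight (\ref{weight}) obeys the FKG lattice condition. (For the colors alone, positive association is due to H\"aggstr\"om \cite{Hagg}; for joint orders of this type see Ref.~\cite{GL}.) We use the standard consequences \cite{KR} without further comment. The lattice condition passes to marginals and survives the fixing of coordinates, increasing events are positively correlated, and conditional laws increase with the fixed values and with $H$. In addition, given an occupied circuit and its color, the inside and the outside are independent, because the cluster counts split.

Let $\La_n(z)=z+[-n,n]^2$ and $\Ann_n(z)=\La_{2n}(z)\setminus\La_n(z)$, with $z$ omitted when it is the origin. A circuit in an annulus always surrounds the hole. An \emph{FK path} consists of occupied bonds. In contrast, $S\lra S'$ means that a path of red sites joins $S$ to $S'$, whatever the bonds. For a subgraph $S$, let $S^+$ ($S^-$) be the event that all its bonds are occupied and all its sites are red (blue).

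Let $\mu_N^\pm$ be the measure in $\La_N$ given $(\partial\La_N)^\pm$. These are the extreme boundary conditions. The plane measure $\mu$ is the decreasing limit of $\mu_N^+$, and $\muc$ is its value at $(\Kc,0)$. We set
\[
P_\infty=\mu(0\lra\infty),\quad \chi_{\rm G}=\sum_x\mu(0\lra x),\quad \pG(n)=\muc(0\lra\partial\La_n),
\]
and $\Hs(K)=\inf\{H\ge0:P_\infty>0\}$. For integer $q$, no other state percolates before red does, since given $\omega$ each cluster is at least as likely to be red as to be in any other fixed state.

\section{Scaling Window}\label{sec:window}

\subsection{FK Clusters}\label{sec:FK}

Let $\phi$ be the plane FK measure in zero field and $u(K)$ its bond density, so that $u(\Kc)=\frac12$. Let $\Delta(n)$ be the difference between the wired and free probabilities, in $\La_n$ at $\Kc$, that a bond at the origin is occupied. The thermal analog of $h(n)$ is
\[
t(n)=\frac1{n^2\Delta(n)} .
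\]
We round $L$ to an integer and write $c,C$ for positive constants. The following facts are taken from Refs.~\cite{DST,DM}.
\begin{itemize}
\item[(F1)] At scales $n\lesssim L$, FK and dual crossings and circuits of fixed shape have probability $\gtrsim1$, under any boundary condition at a distance of order $n$. In the wired box $\La_n$, an FK path joins $0$ to the boundary with probability $\lesssim\pi(n)$. For $K\le\Kc$ the last bound holds for all $n$. Moreover, $\pi(m)\lesssim(n/m)^{1/2}\pi(n)$ for $m\le n$.
\item[(F2)] For $K<\Kc$, an FK path joins $\La_n$ to the boundary of the wired box $\La_{2n}$ with probability $\lesssim{\rm e}^{-cn/L}$. For $K>\Kc$, the infinite FK cluster meets $\La_L$ with probability $\gtrsim1$.
\item[(F3)] One has $|K-\Kc|\asymp t(L)$ and $u'(K)\lesssim\sum_{j\le L}j\Delta(j)^2$.
\end{itemize}
We also use the recently obtained exponents
\begin{equation}\label{input}
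\pi(n)=n^{D_{\rm C}-2+o(1)},\qquad \frac{\Delta(n)}{\Delta(m)}=\Big(\frac nm\Big)^{y_T-2+o(1)}\quad(n/m\to\infty).
\end{equation}
For $q<4$, see Theorem~1.1 and Eq.~(7) of Ref.~\cite{Pei}, which builds on Refs.~\cite{OpenAI,LWZ}, together with the quasi-multiplicativity of $\Delta$ \cite{DM}. For $q=4$, see the scale-to-scale estimates of Ref.~\cite{Chen}. Since $1<y_T\le\frac32$ for $q>2$, we have for $m\le n$
\begin{equation}\label{reg}
\Big(\frac nm\Big)^{1+c}\lesssim\frac{t(m)}{t(n)}\lesssim\Big(\frac nm\Big)^{2-c},\qquad
\Big(\frac nm\Big)^{3/2}\lesssim\frac{h(m)}{h(n)}\le\Big(\frac nm\Big)^{2}.
\end{equation}
The up-to-constant statements in (I)--(III) use Eq.~(\ref{input}) only through Eq.~(\ref{reg}).

For a set $D$ of sites and bonds, define the energy and the magnetization
\[
E_D=\sum_{e\in D}(\omega_e-\tfrac12),\qquad M_D=\sum_{x\in D}(\rho_x-1/q).
\]
We need their exponential moments.

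Write $s=|K-\Kc|$. By (F3) and Eq.~(\ref{reg}), $u'\lesssim1/(sL)^2$, and $L(s')^{-2}\lesssim L(s)^{-2}(s'/s)^{1+c}$ for $s'<s$. Integration gives $|u-\frac12|\lesssim1/(sL^2)$. Now tilt the critical FK measure by ${\rm e}^{\lambda'E_D}$, with $\lambda'$ between $0$ and $\lambda$. The result lies between the critical measure and the homogeneous one with $v=v_{\rm c}{\rm e}^\lambda$. With $u$ and $L$ taken at this $v$, it follows that
\[
\ln\muc({\rm e}^{\lambda E_D})\le|\lambda|\,|D|\,|u-\tfrac12|\lesssim|D|/L^2 .
\]
Hence
\begin{equation}\label{expE}
\muc({\rm e}^{\lambda E_D})\lesssim1\qquad\text{for } D\subset\La_N,\ |\lambda|\lesssim t(N).
\end{equation}

For the magnetization, let $H=0$, and let $K\le\Kc$ or $N\lesssim L$. Given $x_1,\dots,x_k\in\La_N$, let $d_i$ be the distance from $x_i$ to the nearest other point or to $\partial\La_N$, whichever is closer. Given $\omega$, the product $\prod_i(\rho_{x_i}-1/q)$ has mean zero unless the FK cluster of each $x_i$ reaches distance $\lfloor d_i/3\rfloor$. These arms lie in disjoint boxes, so by (F1) the mean is at most $\prod_iC\pi(d_i)$ in absolute value.

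Send each $i$ to its nearest neighbor or to the boundary, breaking ties by a fixed order on pairs. There are at most $k^k$ such maps. Each is a forest whose roots are the boundary or cycles of length two. Sum over the positions, starting from the leaves. By the last bound in (F1), a leaf contributes $\sum_y\pi(|y|)\lesssim1/h(N)$, a point attached to the boundary contributes $N\sum_{j\le N}\pi(j)\lesssim1/h(N)$, and a cycle contributes $N^2\sum_y\pi(|y|)^2\lesssim1/h(N)^2$. The $k$th moment of $M_D$ is thus at most $[Ck/h(N)]^k$ in absolute value. Therefore, for some $c_1>0$,
\begin{equation}\label{expM}
\mu_N^+({\rm e}^{\lambda M_D})\le2\qquad\text{for } D\subset\La_N,\ |\lambda|\le c_1h(N).
\end{equation}
The same proof applies to $\muc$.

\subsection{Geometrical Clusters}\label{sec:G}

Call a scale $n$ \emph{admissible} if
\begin{equation}\label{adm}
|K-\Kc|\le t(n),\qquad 0\le H\le c_0h(n).
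\end{equation}
The constant $c_0$ is fixed so small that the uses of Eq.~(\ref{expM}) in this subsection are justified. From now on $\ell$ is the largest admissible scale, which agrees up to constants with the earlier definition. In this subsection $n$ is admissible and $m\lesssim n$. We work in a large box or torus, and the estimates pass to the plane.

\emph{Circuits.} At $H=0$ and under either of $\mu^\pm_{4m}$, (F1) gives an FK circuit in $\Ann_m$ surrounded by a dual circuit with probability $\gtrsim1$. It then has a prescribed color with probability at least $1/q$. The field only helps a red circuit. If $F$ is the event of a blue circuit and $m\le n$, the Cauchy-Schwarz inequality and Eq.~(\ref{expM}) give
\[
\mu^+_{4m}(F)\big|_{H}\ \ge\ \frac{\mu^+_{4m}(F)^2}{\mu^+_{4m}({\rm e}^{HM})\,\mu^+_{4m}({\rm e}^{-HM})}\bigg|_{\text{zero field}}\gtrsim1,
\]
where $M=M_{\La_{4m}}$. A bounded number of overlapping circuits can be combined by the FKG inequality. Thus FK crossings and circuits of either color, of fixed shape and of size $m\lesssim n$, have probability $\gtrsim1$. For a circuit in $\Ann_m(z)$ this holds given anything off the annulus.

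Such circuits and crossings join two arms of the same color across a gap of bounded aspect ratio, at the cost of a constant factor. We refer to this as gluing. For example, gluing a geometrical arm to a red FK arm gives
\begin{equation}\label{piG}
\pG(m)\lesssim(N/m)^{1/2}\pG(N),\qquad m\le N.
\end{equation}

\emph{Mixing.} Let $p(\xi,\zeta)$ be the probability of seeing $\xi$ outside $\La_{2m}$ and $\zeta$ in $\La_m$. Denote the largest and smallest values of each by $\pm$. By the lattice condition, the ratio
\[
\frac{p(\xi,\zeta)\,p(-,-)}{p(\xi,-)\,p(-,\zeta)}
\]
increases in both arguments. In terms of $p(\zeta|\xi)$, it therefore lies between $1$ and $p(+|+)p(-|-)/[p(+|-)p(-|+)]$. Conditioning on the outermost red FK circuit in $\Ann_m$ shows that $p(+|-)\gtrsim p(+|+)$. A blue circuit gives $p(-|+)\gtrsim p(-|-)$. So $p$ is a product up to constants, and
\begin{equation}\label{mix}
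\mu(F\,|\,\xi)\asymp\mu(F)\qquad\text{for all $\xi$ and all events $F$ in }\La_m .
\end{equation}
The law given $\xi=+$ is the same in every volume containing $\La_{3m}$, so that $\mu(F)$ depends on the volume only through a bounded factor.

\emph{Arms.} We now show that
\begin{equation}\label{stab}
\mu(0\lra\partial\La_m)\asymp\pG(m),\qquad \mu(\text{a blue FK path joins $0$ to }\partial\La_m)\asymp\pi(m).
\end{equation}
Let $B$ be either event. By gluing we may assume $m\le n$. Choose $J$ with $4m\le2^J<8m$, and put
\[
Y=\lambda E_{\La_{2^J}}+HM_{\La_{2^J}},\qquad\lambda=\ln(v/v_{\rm c}).
\]
The measure $\tilde\mu\propto{\rm e}^Y\muc$ has the same conditional laws as $\mu$ given the outside of $\La_{2m}$. By Eq.~(\ref{mix}), $\mu\asymp\tilde\mu$ on $\La_m$.

Write $Y=\sum_{j=0}^JY_j$, where $Y_j$ collects the sites and bonds of $\La_{2^j}$ that are not in $\La_{2^{j-1}}$ (all of $\La_1$ for $j=0$). Take weights $w_j\propto2^j$ with sum one. By Eq.~(\ref{reg}), $|\lambda|/w_j\lesssim t(2^j)$ and $H/w_j\lesssim c_0h(2^j)$. Equations~(\ref{expE}) and (\ref{expM}) and Cauchy-Schwarz then give $\muc({\rm e}^{\pm Y_j/w_j})\lesssim1$.

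This bound survives conditioning on $B$. Indeed, $B$ implies an arm from $0$ to radius $2^{j-3}$ and an arm from radius $2^{j+2}$ to radius $m$, a void requirement being dropped. By Eq.~(\ref{mix}) at criticality, the two arms and $Y_j$ factorize up to constants. By gluing, the product of the two arm probabilities is $\lesssim\muc(B)$. H\"older's inequality now yields
\[
\muc({\rm e}^{\pm Y}|B)\le\prod_j\muc({\rm e}^{\pm Y_j/w_j}|B)^{w_j}\lesssim1 ,
\]
and the same holds without conditioning. The product of the two expectations with opposite signs is at least one, so each is $\asymp1$. Hence $\tilde\mu(B)=\muc(B)\muc({\rm e}^Y|B)/\muc({\rm e}^Y)\asymp\muc(B)$, which is Eq.~(\ref{stab}).

The same comparison with $m=n$, together with Eqs.~(\ref{expE}) and (\ref{expM}), gives for $D\subset\La_n$
\begin{equation}\label{fluct}
\mu(|E_D|)\lesssim\muc({\rm e}^{2Y})^{1/2}\,\muc(E_D^2)^{1/2}\lesssim1/t(n).
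\end{equation}

\section{Block Inequalities}\label{sec:block}

\subsection{Influence of a Block}

Divide the lattice into cells $z+[0,n)^2$ with $z\in n\mathbb Z^2$, and assign each bond to the cell of its left or lower end. For
\begin{equation}\label{A}
A=\{\La_m\lra\partial\La_N\},\qquad m\ge10n,\quad N\ge2m,
\end{equation}
define the influence
\[
I_z=\mu(A)-\mu\big(A\,|\,\La_{2n}(z)^-\big)\ge0 .
\]

If $\gamma\subset\La_{4n}(z)$ is an FK circuit, then $A$ is unaffected by giving its whole interior the color of $\gamma$. For a blue circuit this is because a red crossing is too long to fit inside it. For a red circuit, a path through the interior can be rerouted along $\gamma$. Here one uses that $\La_m$ and $\partial\La_N$ are connected and too large to meet the interior without meeting $\gamma$.

For $S\subset\La_{2n}(z)$, let $\Gamma_S$ be the event that there is an FK circuit in $\Ann_{2n}(z)$ and an FK path from $S$ to $\partial\La_{4n}(z)$. All such circuits and paths lie in one cluster. Its color splits $\Gamma_S$ into an increasing event $\Gamma_S^{\rm R}$ and a decreasing event $\Gamma_S^{\rm B}$. We claim that
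\begin{equation}\label{screen}
\mu(A\,|\,\Gamma_S^{\rm B})\le\mu(A)-I_z .
\end{equation}
To see this, condition on the innermost blue FK circuit $\gamma$ in the annulus and on its interior. The outside is distributed as if $\gamma$ and its interior, which contains $\La_{2n}(z)$, were in the state $-$. By the previous paragraph, $A$ may be evaluated on that configuration. What remains of $\Gamma^{\rm B}_S$ is a blue FK path from $\gamma$ to $\partial\La_{4n}(z)$. This is decreasing and can only lower the probability of $A$, which proves Eq.~(\ref{screen}).

Exchanging the colors in this argument shows that the event $O$ of a red FK circuit in $\Ann_n(z)$ satisfies
\begin{equation}\label{screen2}
\mu\big(A\,|\,\La_n(z)^+\big)\le\mu(A\,|\,O).
\end{equation}
Both inequalities hold for every $n$ and every $r\in[1/q,1/2]$.

\subsection{Field and Temperature Derivatives}

Let $n$ be admissible and the volume finite. Mark each red site independently with probability $1-{\rm e}^{-H}$, and count a red boundary as marked. This replaces ${\rm e}^{H|\rho|}$ in Eq.~(\ref{weight}) by a factor ${\rm e}^H-1$ per mark, so the lattice condition holds with the marks as extra coordinates. Given the bonds and marks, unmarked clusters are independently red with probability $r=1/q$.

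For $x$ in the cell $z$, let $G$ be the event that the cluster of $x$ is marked or $\Gamma_{\{x\}}$ occurs. Since marked clusters are red,
\begin{equation}
\rho_x-r=(1-r)\,1_{G\cap\{\rho_x=1\}}+(\rho_x-r)\,1_{G^{\rm c}}-r\,1_{\Gamma^{\rm B}_{\{x\}}} .
\end{equation}
The first term is increasing, so its covariance with $A$ is nonnegative. The same is true of the second term: given the bonds and marks, it is a centered increasing function of one independent color. For the third we use Eq.~(\ref{screen}). Equation~(\ref{stab}) and gluing give $\mu(\Gamma^{\rm B}_{\{x\}})\gtrsim\pi(n)$, so that $\Cov(1_A,\rho_x)\gtrsim\pi(n)I_z$. Summing over $x$, we obtain
\begin{equation}\label{dH}
h(n)\,\frac{\partial\mu(A)}{\partial H}\gtrsim\sum_zI_z .
\end{equation}
On a torus whose side is a large multiple of $n$, the sum includes all cells. In a box it includes those with $\La_{12n}(z)$ inside the box, the other covariances being nonnegative.

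Next consider the temperature, on the torus. Since $O$ is determined in $\La_{2n}(z)$ and $\mu(O)\gtrsim1$,
\[
\mu(A|O)-\mu(A)=\frac{\mu(O^{\rm c})}{\mu(O)}\,[\mu(A)-\mu(A|O^{\rm c})]\lesssim I_z .
\]
With Eq.~(\ref{screen2}) and monotonicity, this shows that conditioning on any configuration in $\La_n(z)$ changes $\mu(A)$ by $\lesssim I_z$. If $D$ is the set of bonds of the cell $z$, Eq.~(\ref{fluct}) therefore gives $|\Cov(1_A,E_D)|\lesssim I_z/t(n)$. The sum of these covariances is $\partial\mu(A)/\partial\ln v$. By Eq.~(\ref{dH}),
\begin{equation}\label{cone}
t(n)\,\Big|\frac{\partial\mu(A)}{\partial K}\Big|\le C_1\,h(n)\,\frac{\partial\mu(A)}{\partial H}
\end{equation}
throughout the window (\ref{adm}). The constant $C_1$ is independent of $n$, $m$, $N$, and the torus.

\subsection{Decision Trees}

Consider an algorithm that reads the colors one cell at a time, choosing each cell from what it has read, until $A$ is decided. If $\delta_z$ is the probability that it reads the cell $z$, then
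\begin{equation}\label{osss}
\mu(A)[1-\mu(A)]\le\sum_z\delta_zI_z .
\end{equation}
This is a block form of the inequality of Refs.~\cite{OSSS,DRT}, and we follow the interpolation used in Ref.~\cite{DRT}.

The colors in a cell can be sampled from a vector of uniform variables, site by site, with their conditional probabilities given all sites sampled earlier. We arrange the outcome to be increasing in the vector and in the earlier colors. Let $U_j,V_j$ be independent vectors of this kind. Run the algorithm, sampling its $j$th cell $z_j$ with $U_j$. Let $T$ be its stopping time, and append the unread cells meeting $\La_N$ in a fixed order. Let $X^j$ be the coloring sampled in the order $z_1,z_2,\dots$, with $U_i$ at the steps $j<i\le T$ and $V_i$ at all other steps.

Then $1_A(X^0)$ is the answer of the algorithm, while the last $X^j$ has law $\mu$ and is independent of the $U_i$. Also $X^j=X^{j-1}$ for $j>T$. Hence
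\[
2\mu(A)[1-\mu(A)]\le\sum_{j,z}\big\langle|1_A(X^j)-1_A(X^{j-1})|\,;\ j\le T,\ z_j=z\big\rangle .
\]
The event $\{j\le T,z_j=z\}$ depends only on $U_1,\dots,U_{j-1}$, on which we condition. Both $X^{j-1}$ and $X^j$ still have law $\mu$, because each step uses a vector independent of the earlier steps and of the choice of the cell. Let $Z$ be sampled like $X^j$, except that the cell $z$ is set blue. Then $Z\le X^{j-1}$ and $Z\le X^j$, so that
\[
|1_A(X^j)-1_A(X^{j-1})|\le1_A(X^j)+1_A(X^{j-1})-2\cdot1_A(Z).
\]
The first $j-1$ cells of $Z$ have their unconditioned law, and the cells after $z$ have their conditional law. So $Z$ dominates $\mu(\,\cdot\,|\text{cell $z$ blue})$, which in turn dominates $\mu(\,\cdot\,|\La_{2n}(z)^-)$. The conditional mean of the right side is thus at most $2I_z$, and Eq.~(\ref{osss}) follows.

We shall use the algorithm that explores, within $\La_N$, the red clusters touching a contour $\partial\La_{jn}$ with $m\le jn\le N$. It reads the cell $z$ only if the cell meets the contour or $\La_n(z)\lra\partial\La_{jn}$. Equation~(\ref{osss}) can be averaged over $j$.

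\section{Threshold Field}\label{sec:field}

\subsection{Upper Bound}\label{sec:upper}

Put $\eta=\min(1,c_0/2C_1)$ and let $|K-\Kc|\le\eta t(n)$. By Eq.~(\ref{cone}), the torus probability of $A$ does not decrease along the straight line
\[
\text{from}\quad\big(\Kc+\eta t(n),\,0\big)\quad\text{to}\quad\big(K,\,c_0h(n)\big).
\]
Take $m=10n$. The starting point lies in the ordered phase and has correlation length $\asymp n$. By (F1) and (F2), an FK path from $\La_m$ to $\partial\La_N$ exists there with probability $\gtrsim1$ on large tori, uniformly in $N$. It is red with probability $1/q$.

At the end point, $\mu$ dominates every limit of torus measures. Letting first the torus and then $N$ grow, we find $\mu(\La_{10n}\lra\infty)\gtrsim1$. Thus $\Hs(K)\le c_0h(n)$. For $K<\Kc$ we can take $n\asymp L$, so that
\begin{equation}\label{upper}
\Hs(K)\lesssim h(L).
\end{equation}
At $\Kc$ every $n$ is allowed and $\Hs=0$. For $K>\Kc$ the red infinite FK cluster gives $\Hs=0$.

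\subsection{Lower Bound}\label{sec:lower}

Let $K<\Kc$. We begin at $H=0$ and write $\mu_r$ for the plane measure with coloring probability $r\in[1/q,1/2]$.

At $r=\frac12$, a horizontal red crossing and a vertical blue crossing of a square are equally likely and exclude each other. The red crossing therefore has probability at most $\frac12$ for all $r\le\frac12$. Declare a dual bond open unless both ends of the bond it crosses are red. This process is positively associated, has the lattice symmetries, and crosses squares with probability at least $\frac12$. K\"ohler-Schindler and Tassion \cite{KST} proved that for any positively associated bond percolation with these symmetries, the probability of crossing a rectangle the long way is bounded below by a positive increasing function of that of crossing it the short way. The function depends only on the aspect ratio. Four long dual crossings block an annulus, so that for large $m$
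\begin{equation}\label{block}
\mu_r(\La_m\lra\partial\La_{2m})\le1-c .
\end{equation}

The wired FK measure in $\La_{4m}$ and $\phi$ can be coupled so that the clusters agree off the boundary cluster of the former. By (F2),
\begin{equation}\label{bc}
\mu^+_{4m}(\La_m\lra\partial\La_{2m})\le\mu_r(\La_m\lra\partial\La_{2m})+C{\rm e}^{-cm/L}.
\end{equation}
For $m\ge CL$, Eq.~(\ref{block}) thus holds, with a smaller $c$, given anything outside $\La_{4m}$. Applying it to a geometric sequence of annuli gives
\begin{equation}\label{poly}
\mu_r(\La_L\lra\partial\La_{kL})\lesssim k^{-c}.
\end{equation}

Now take $n=L$, $m=RL$, and $N=2m$ in Eq.~(\ref{A}), with $R$ a large integer. Averaging over the contours and using Eq.~(\ref{poly}) gives $\delta_z\lesssim R^{-c}$. By Eqs.~(\ref{osss}) and (\ref{block}),
\begin{equation}\label{step}
\mu_r(A)\lesssim R^{-c}\sum_zI_z ,
\end{equation}
where the sum runs over the $O(R^2)$ cells meeting $\La_N$.

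Call an FK cluster pivotal if changing its color changes $1_A$. Given $\omega$ the colors are independent, so ${\rm d}\mu_r(A)/{\rm d}r$ is the mean number of pivotal clusters. Let $\Gamma=\Gamma_S$ with $S=\La_{2n}(z)$, and let $\mathcal C_z$ be the cluster it singles out. By the FKG inequality, Eq.~(\ref{screen}), and (F1),
\[
\mu_r(\Gamma,\ \mathcal C_z\text{ pivotal})=\phi(\Gamma)\,[\mu_r(A|\Gamma^{\rm R})-\mu_r(A|\Gamma^{\rm B})]\gtrsim I_z .
\]
By (F2), all FK clusters meeting $\La_{3m}$ have diameter at most $L\ln^2R$, except with probability $\lesssim R^2{\rm e}^{-c\ln^2R}\lesssim R^{-2}$. A cluster of this diameter equals $\mathcal C_z$ for $\lesssim\ln^4R$ values of $z$. Hence
\[
\sum_zI_z\lesssim1+\ln^4R\;\frac{{\rm d}\mu_r(A)}{{\rm d}r}.
\]
We insert this in Eq.~(\ref{step}) and integrate over $r$. Since $\mu_r(A)$ increases with $r$,
\begin{equation}\label{small}
\Big(\frac12-\frac1q\Big)\,\mu_{1/q}(A)\lesssim R^{-c}\ln^4R ,
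\end{equation}
uniformly in $K<\Kc$.

Return to $r=1/q$. As $q>2$, Eqs.~(\ref{small}) and (\ref{bc}) show that for each $\epsilon_0>0$ there is an $R$, independent of $K$, with $\mu^+_{4m}(A)\le\epsilon_0^2/2$ at $H=0$. Switching on the field tilts this measure by ${\rm e}^{HM}$, with $M=M_{\La_{4m}}$ of nonnegative mean. Cauchy-Schwarz and Eq.~(\ref{expM}) give
\begin{equation}\label{crit}
\mu^+_{4m}(A)\le\epsilon_0\qquad\text{for }H\le\tfrac12c_1h(4RL).
\end{equation}

A Peierls argument completes the proof. A red path of diameter $d\ge Cm$ from a given box forces a chain of $k\gtrsim d/m$ adjacent points of $m\mathbb Z^2$ at which the translate of $A$ occurs. There are at most $C^k$ such chains. Each contains $ck$ points whose boxes $\La_{4m}$ are disjoint, and Eq.~(\ref{crit}) applies to these one after the other. For $\epsilon_0$ small enough, the probability of the path is therefore
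\begin{equation}\label{peierls}
\lesssim{\rm e}^{-cd/L}.
\end{equation}
This remains true given the configuration in one or two boxes of radius $L$, which removes only boundedly many points from the chain. In particular $P_\infty=0$ in the range (\ref{crit}). Since $R$ is fixed, $\Hs(K)\gtrsim h(L)$.

Together with Eq.~(\ref{upper}), this gives $\Hs\asymp h(L)$. The exponent in Eq.~(\ref{main}) follows from (F3) and Eq.~(\ref{input}). Result (I) is proved.

\section{Cluster Exponents}\label{sec:exp}

\subsection{Percolation Strength}

The upper bound in (II) is immediate from Eq.~(\ref{stab}), as $P_\infty\le\mu(0\lra\partial\La_\ell)$. For the lower bound, fix $n=\ell$ and $K$, and let the field range over $[0,c_0h(n)]$. Define
\[
f_k=\mu^+_{2N_k}(\La_{10n}\lra\partial\La_{N_k}),\qquad N_k=(k+20)n,\quad k\ge0 .
\]
By monotonicity, $f_k\to f=\mu(\La_{10n}\lra\infty)$. Section~\ref{sec:G} gives $f_0\gtrsim1$ and $1-f_k\gtrsim1$. If $z$ is at distance $dn$ from the contour, with $d\ge40$, then its cell is read with probability at most $f_{\lfloor d/2\rfloor-20}$, by comparison of boundary conditions. Averaging over the contours gives $\delta_z\lesssim k^{-1}\sum_{i<k}f_i$. Equations~(\ref{osss}) and (\ref{dH}) yield
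\begin{equation}
h(n)\,\frac{\partial f_k}{\partial H}\gtrsim\frac{k\,f_k}{\sum_{i<k}f_i},\qquad k\ge1 .
\end{equation}

Lemma~3.1 of Ref.~\cite{DRT} concerns a convergent sequence of uniformly bounded, nonnegative, increasing, differentiable functions on $[0,x_0]$ with $f_k'\ge kf_k/\sum_{i<k}f_i$. It provides an $x_1\in[0,x_0]$ such that $f_k(x)$ decays exponentially in $k$ for $x<x_1$, while $\lim f_k(x)\ge x-x_1$ for $x>x_1$. We apply it with $x=cH/h(n)$. There is no percolation below $x_1$, so $x_1\le c\Hs/h(n)$, and
\begin{equation}\label{mf}
f\gtrsim\frac{H-\Hs}{h(\ell)}\qquad\text{for }H>\Hs .
\end{equation}

Now let $H\ge(1+\epsilon)\Hs$. Since $\ell+1$ is not admissible, either $H\gtrsim h(\ell)$ or $\ell\asymp L$. For $K<\Kc$ the second case implies the first, by (I). In the first case Eq.~(\ref{mf}) gives $f\gtrsim\epsilon/(1+\epsilon)$. The remaining case is $K>\Kc$ with $\ell\asymp L$, where $f\gtrsim1$ by (F1) and (F2). Gluing the infinite path to an arm from the origin gives $P_\infty\gtrsim\pG(\ell)f$, which proves (II).

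\subsection{Finite Clusters}

Let $K<\Kc$ and $H\le c\Hs$, with $c$ so small that Eq.~(\ref{crit}) holds. Then $\ell\asymp L$. Equation~(\ref{stab}) describes the cluster radius up to $L$, and for $N\ge L$
\begin{equation}
\pG(L)\,{\rm e}^{-CN/L}\lesssim\mu(0\lra\partial\La_N)\lesssim\pG(L)\,{\rm e}^{-cN/L}.
\end{equation}
The upper bound is Eq.~(\ref{peierls}), conditioned on an arm in $\La_L$. The lower bound follows by attaching to this arm a chain of $O(N/L)$ red circuits of size $L$.

Applying Eqs.~(\ref{mix}), (\ref{stab}), and (\ref{peierls}) to arms at both $0$ and $x$, we similarly find
\[
\mu(0\lra x)\lesssim\pG\big(\min(|x|,L)\big)^2\,{\rm e}^{-c|x|/L}.
\]
By Eq.~(\ref{piG}), the sum over $x$ is $\lesssim L^2\pG(L)^2$. Conversely, for $x\in\La_L$, arms from $0$ and $x$ to $\partial\La_{2L}$ and a red circuit in $\Ann_L$ give $\mu(0\lra x)\gtrsim\pG(L)^2$. This proves (III).

\subsection{Comparison with the Tricritical Model}

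From Eqs.~(\ref{FKdims}) and (\ref{Gdims}), the exponents in Eqs.~(\ref{claim}) and (\ref{main}) differ by
\begin{equation}
y_T^{\rm G}-\frac{D_{\rm C}}{y_T}=\frac{(4-3\kb)(13\kb-10)}{12\kb(2-\kb)} .
\end{equation}
This is positive for $1\le\kb<\frac43$, that is, for all $2<q\le4$. The difference vanishes at the Ising value $\kb=\frac43$, from which Eq.~(\ref{claim}) was extrapolated. By (III), the geometrical correlation length diverges with the thermal exponent $\nu=1/y_T$. For $q=3$ this is $\frac56$, whereas the two tricritical thermal eigenvalues listed in Ref.~\cite{JS} would give $\frac47$ or $\frac32$.

The tricritical model enters (II) and (III) only through the critical function $\pG$. Suppose that
\begin{equation}\label{hyp}
\pG(n)=n^{D^{\rm G}_{\rm C}-2+o(1)} .
\end{equation}
For $q<4$, this is derived in Refs.~\cite{KSL,LSYZ} from convergence to the conformal loop ensemble, in the form assumed there. We keep it as a hypothesis, and it has not been used so far. Results (II) and (III) then give, at the level of exponents,
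\[
P_\infty(K,0)\sim(K-\Kc)^{\beta_{\rm G}},\quad \chi_{\rm G}(K,0)\sim(\Kc-K)^{-\gamma_{\rm G}},\quad P_\infty(\Kc,H)\sim H^{1/\delta_{\rm G}},
\]
with
\begin{equation}
\beta_{\rm G}=\frac{2-D^{\rm G}_{\rm C}}{y_T},\qquad
\gamma_{\rm G}=\frac{2D^{\rm G}_{\rm C}-2}{y_T},\qquad
\frac1{\delta_{\rm G}}=\frac{2-D^{\rm G}_{\rm C}}{D_{\rm C}} .
\end{equation}
The map $\kb\to1/\kb$ thus acts on the numerators but leaves the denominators alone. The values are collected in Table~\ref{tab}. For $q=3$, those of $\nu$, $\beta_{\rm G}$, and $\gamma_{\rm G}$ agree with Ref.~\cite{Fortunato}.

\begin{table}[h]
\caption{Exponents of geometrical clusters off criticality. The threshold field vanishes with exponent $D_{\rm C}/y_T$, to be compared with the proposed $y_T^{\rm G}$. The last three columns assume Eq.~(\ref{hyp}).\label{tab}}
\begin{center}
\begin{tabular}{c|cccc|ccc}
\hline\hline
$q$ & $\kb$ & $D_{\rm C}/y_T$ & $y_T^{\rm G}$ & $\nu$ & $\beta_{\rm G}$ & $\gamma_{\rm G}$ & $1/\delta_{\rm G}$\\
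\hline
3 & $\frac65$ & $\frac{14}9$ & $\frac74$ & $\frac56$ & $\frac7{96}$ & $\frac{73}{48}$ & $\frac3{64}$\\
4 & $1$ & $\frac54$ & $\frac32$ & $\frac23$ & $\frac1{12}$ & $\frac76$ & $\frac1{15}$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Summary}\label{sec:sum}

The description of geometrical Potts clusters with $2<q\le4$ has been extended from the critical point to its neighborhood in temperature and field. Their threshold field is comparable to $1/[L^2\pi(L)]$. Above it, the percolation strength is comparable to the critical one-arm probability at the correlation length, and well below it the same probability fixes the average cluster size. The clusters keep their critical structure up to the correlation length, but the response to temperature and field is governed by the eigenvalues of the pure model, contrary to Eq.~(\ref{claim}). The proofs rely on the FK estimates quoted in Sec.~\ref{sec:FK}, of which Eq.~(\ref{input}) comes from recent preprints. They do not cover $q\le2$, negative fields, uniform decay rates for $c\Hs<H<\Hs$, or the singularity at the threshold itself.

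\end{document}
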